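\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\RR{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}

\begin{document}

\title{A two-scale proof that ergodic measures with large entropy have long unstable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Yang proved that, for a $C^\infty$ surface diffeomorphism, the ergodic measures with entropy above a given positive number all give a definite mass to the points whose unstable manifold has a definite size. We give a short proof of this theorem and of its versions for $C^r$ maps, for higher dimensions and for flows. In place of the Yomdin--Burguet reparametrization lemma, we cut an interval into pieces of two fixed lengths and apply Rolle's theorem.
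\end{abstract}

\tableofcontents

\section{Introduction}

Pesin theory provides stable and unstable manifolds at almost every point of a hyperbolic measure. It does not bound their size from below uniformly over a family of measures. Luo and Yang \cite{LuY24} found that in dimension two a lower bound on the entropy gives such a bound. The purpose of this paper is to give a simpler proof of their results.

Let $M$ be a compact $C^\infty$ Riemannian manifold without boundary, and let $f$ be a diffeomorphism of $M$ of class at least $C^2$. An ergodic measure $\mu$ has Lyapunov exponents $\lambda_1>\dots>\lambda_\ell$ and an Oseledec splitting $E^1\oplus\dots\oplus E^\ell$, defined at the regular points. We write $E^u$ and $E^s$ for the sums of the spaces with positive and with negative exponents, and $W^u(x)$ and $W^s(x)$ for the Pesin manifolds tangent to them.

A set $W\subset M$ is \emph{$\beta$-large over} a subspace $E\subset T_xM$ if it contains the image under $\exp_x$ of the graph of a $C^1$ map
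$$\psi:\{v\in E:~\|v\|<\beta\}\to E^\perp,\qquad \psi(0)=0,\quad {\rm Lip}(\psi)\le 1/3 .$$
Let $L^u(\beta)$ be the set of regular points $x$ such that $W^u(x)$ is $\beta$-large over $E^u(x)$, and define $L^s(\beta)$ in the same way. Theorems~\ref{ThmA}--\ref{ThmD} below are the results of \cite{LuY24}.

\begin{theoremalph}\label{ThmA}
Let $f$ be a $C^\infty$ diffeomorphism of a closed surface and let $\alpha>0$. There are $\beta,c>0$ such that $\mu(L^u(\beta))>c$ and $\mu(L^s(\beta))>c$ whenever $\mu$ is ergodic and $h_\mu(f)>\alpha$.
\end{theoremalph}

In finite smoothness the threshold involves $R(f)=\lim_{k\to\infty}\frac1k\log\|Df^k\|_{\sup}\ge0$.

\begin{theoremalph}\label{ThmB}
Let $f$ be a $C^r$ diffeomorphism of a closed surface, where $r\ge2$ is an integer, and let $\alpha>0$. There are $\beta,c>0$ such that $\mu(L^u(\beta))>c$ and $\mu(L^s(\beta))>c$ whenever $\mu$ is ergodic and
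$$h_\mu(f)>\alpha+\frac{\max\{R(f),R(f^{-1})\}}{r}.$$
\end{theoremalph}

In any dimension, $\mu$ has \emph{one dominated Lyapunov exponent} if $\lambda_1>0$ and $\dim E^1=1$. It then has strong unstable curves $W^1(x)$ and a partial entropy $h^1_\mu(f)$ along them (see Section~\ref{Sec:entropy}). Let $L^{u,1}(\beta)$ be the set of regular points $x$ such that $W^1(x)$ is $\beta$-large over $E^1(x)$.

\begin{theoremalph}\label{ThmC}
Let $f$ be a $C^r$ diffeomorphism of $M$, where $r\in\{2,3,\dots,\infty\}$, and let $\alpha>0$. There are $\beta,c>0$ such that $\mu(L^{u,1}(\beta))>c$ whenever $\mu$ is ergodic, has one dominated Lyapunov exponent, and satisfies
$$h^1_\mu(f)>\alpha+\frac{R(f)}{r}.$$
For $r=\infty$ the last term is $0$.
\end{theoremalph}

\begin{theoremalph}\label{ThmD}
Let $(\varphi^t)$ be the flow of a $C^\infty$ vector field on a closed three-manifold and let $\alpha>0$. There are $\beta,c>0$ such that $\mu(L^u(\beta))>c$ and $\mu(L^s(\beta))>c$ whenever $\mu$ is ergodic for the flow and $h_\mu(\varphi^1)>\alpha$.
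\end{theoremalph}

All four follow from one inequality.

\begin{theoremalph}\label{ThmE}
Let $f$ be a $C^r$ diffeomorphism of $M$, where $r\ge2$ is an integer, and let $\delta>0$. There is $\beta>0$ such that every ergodic measure $\mu$ with one dominated Lyapunov exponent satisfies
$$h^1_\mu(f)\le \frac{R(f)}{r}+\Big(1-\frac1r\Big)R(f)\,\mu\big(L^{u,1}(\beta)\big)+\delta .$$
\end{theoremalph}

The lower bounds will be proved for an explicit measurable subset of $L^{u,1}(\beta)$, so we do not rely on the measurability statement of \cite[Appendix A]{LuY24}.

Note that bounds of this shape are not new. It is reported in \cite{LuY24} that Burguet observed a more precise dependence of $c$ on $\alpha$. For $C^\infty$ maps and measures with exactly one positive exponent, Burguet, Luo and Yang \cite{BLY25} later obtained a sharper constant, in which $h_{\rm top}(f)$ takes the place of $R(f)$. Points where both invariant manifolds are long are studied in \cite{BCS25,BLY25,Ghe25}. We do not reprove these refinements.

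The proofs in \cite{LuY24} and \cite{BLY25} both rest on Burguet's version \cite{Bur12,Bur24,Bur24P} of Yomdin theory \cite{Yom87}. We keep the strategy of \cite{LuY24}: an unstable curve is cut again and again into pieces of small $C^r$ size, and many new pieces are needed only when the orbit meets $L^{u,1}(\beta)$. We carry it out differently in two places.

The first is the cutting. Suppose that an iterate of $f$ multiplies the $C^r$ size of a small curve by about $n^r$. On each of $n$ equal subintervals, the $r$-th derivative is small again after rescaling; this is Yomdin's basic observation. If such a subinterval contains $r-1$ separated points of very low speed, then Rolle's theorem makes the lower derivatives small too, and we keep it whole. Otherwise we cut it into $n^{r-1}$ equal pieces. All but $2r-2$ of these have speed bounded from below and lie away from the ends, so their points have long unstable manifolds. No control of distortion is needed, nor any polynomial approximation, nor any sorting of orbits by the values of the derivative.

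The second is the passage to entropy. We give each piece a weight and compare the weights with the conditional measures by Fatou's lemma. This replaces the counting of visiting times, the comparison of two kinds of Bowen balls, and the partitions with small boundary used in \cite{LuY24}.

Several ingredients have precedents. Lemma~\ref{Lem:chain} is the usual first step of Yomdin theory. Burguet \cite{Bur12} controls intermediate derivatives by an interpolation inequality, and trees with two kinds of pieces appear in \cite{Bur24}. For exact critical points of interval maps, the Rolle argument of Lemma~\ref{Lem:Rolle} is \cite[Lemma 4.1]{BLY15}. The use of weights is a form of Barron's code-length bound (see \cite[Section II.1]{Shi96}). The step that we have not found elsewhere is the two-scale alternative of Proposition~\ref{Pro:cut}.

\section{The partial entropy}\label{Sec:entropy}

From now on $r\ge2$ is an integer and $f$ is $C^r$. We fix a smooth embedding $M\subset\RR^p$ and write $|\cdot|$ for the Euclidean norm. On $TM$ it is equivalent to the Riemannian norm $\|\cdot\|$, so both give the same growth rates. The length of an interval $I$ is $|I|$. Intervals that are partitioned, and their pieces, have the form $[a,b)$.

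Let $\mu$ be ergodic with one dominated Lyapunov exponent. We recall two standard facts.

\paragraph{Strong unstable curves \cite{Rue79,PuS89}.} For $\mu$-almost every $x$, the set
$$W^1(x)=\Big\{y\in M:~\limsup_{k\to\infty}\tfrac1k\log d(f^{-k}(x),f^{-k}(y))\le-\lambda_1\Big\}$$
is an injectively immersed $C^r$ curve tangent to $E^1(x)$. Each compact arc $\gamma$ of it satisfies
\begin{equation}\label{e.unstable}
\limsup_{k\to\infty}\tfrac1k\log\sup|(f^{-k}\circ\gamma)'|\le-\lambda_1 .
\end{equation}

\paragraph{Entropy along $W^1$ \cite{LeS82,LeY85}.} There is a measurable partition $\xi$ subordinate to $W^1$; let $\mu_{\xi(x)}$ be its conditional measures. Let $V(x,N,\rho)$ be the set of $y\in W^1(x)$ such that, for all $0\le j<N$, the distance from $f^j(x)$ to $f^j(y)$ along $W^1(f^j(x))$ is less than $\rho$. The partial entropy is the number such that, for $\mu$-almost every $x$,
\begin{equation}\label{e.entropy}
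h^1_\mu(f)=\lim_{\rho\to0}\liminf_{N\to\infty}-\frac1N\log\mu_{\xi(x)}(V(x,N,\rho)).
\end{equation}
If $\lambda_1$ is the only positive exponent, then $W^1=W^u$ and $h^1_\mu(f)=h_\mu(f)$.

\medskip

Call an atom of $\xi$ \emph{typical} if it lies in a curve $W^1(x_0)$ as above, and if \eqref{e.entropy} holds almost everywhere for its conditional measure. Almost every atom is typical.

\begin{Proposition}\label{Pro:weights}
Let $\nu$ be the conditional measure of a typical atom, let $\sigma:I\to W^1(x_0)$ be an arc of the curve containing that atom, and let $q\ge1$ be an integer. For each $m\ge1$, let $\cQ_m$ be a finite partition of $I$ into intervals $J$, with weights $w_m(J)>0$ whose sum is at most $1$. Assume that there is a constant $C$ such that
$$|J|\sup_J|(f^j\circ\sigma)'|\le C,\qquad\forall m\ge1,~\forall J\in\cQ_m,~\forall\, 0\le j<qm .$$
Then, for $\nu$-almost every point $\sigma(t)$ of the arc,
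$$h^1_\mu(f)\le\limsup_{m\to\infty}-\frac1{qm}\log w_m(\cQ_m(t)).$$
\end{Proposition}

\begin{proof}
Regard the restriction of $\nu$ to $\sigma(I)$ as a measure on $I$. Cut each element of $\cQ_m$ into $m$ equal intervals, and call the resulting partition $\cP_m$. Then
$$\int_I\frac{w_m(\cQ_m(t))}{m\,\nu(\cP_m(t))}\,{\rm d}\nu(t)\le\sum_{J\in\cQ_m}w_m(J)\le1 .$$
By Fatou's lemma, for $\nu$-almost every $t$ there is $C_t>0$ such that
$$\nu(\cP_m(t))\ge\frac{w_m(\cQ_m(t))}{C_t\,m}\qquad\text{for infinitely many }m .$$
For $0\le j<qm$, the arc $f^j(\sigma(\cP_m(t)))$ has Euclidean length at most $C/m$. So, given $\rho>0$, we have $\sigma(\cP_m(t))\subset V(\sigma(t),qm,\rho)$ for all large $m$. Insert these two facts in \eqref{e.entropy}.
\end{proof}

\section{A two-scale reparametrization lemma}\label{Sec:cut}

The \emph{size} of a $C^r$ curve $\gamma$ on an interval $I$ is
$$[\gamma]_I=\max_{1\le s\le r}|I|^s\sup_I|\gamma^{(s)}| .$$
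It is unchanged by affine changes of parameter, and
\begin{equation}\label{e.restrict}
[\gamma]_J\le\frac{|J|}{|I|}\,[\gamma]_I\qquad\text{for }J\subset I .
\end{equation}
For a map $g:M\to M$, put $\Lambda(g)=\max\{|Dg(v)|:~v\in TM,~|v|=1\}$.

\begin{Lemma}\label{Lem:chain}
For each $C^r$ map $g:M\to M$ there is $\varepsilon>0$ such that every $C^r$ curve $\gamma:I\to M$ with $[\gamma]_I\le\varepsilon$ satisfies $[g\circ\gamma]_I\le(\Lambda(g)+1)\varepsilon$.
\end{Lemma}

\begin{proof}
We may assume $|I|=1$. Let $\pi$ be the nearest point projection onto $M$, defined near $M$, and let $F=g\circ\pi$. At points of $M$ the operator norm of $DF$ is at most $\Lambda(g)$. For $1\le s\le r$, the derivative $(F\circ\gamma)^{(s)}$ is the sum of $DF(\gamma)\gamma^{(s)}$ and finitely many terms $D^kF(\gamma)(\gamma^{(s_1)},\dots,\gamma^{(s_k)})$ with $2\le k\le s$. For $\varepsilon\le1$ its norm is therefore at most $\Lambda(g)\varepsilon+C\varepsilon^2$, where $C\ge1$ depends only on $F$ and $r$. Take $\varepsilon=1/C$.
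\end{proof}

\begin{Lemma}\label{Lem:Rolle}
Let $\tau:H\to\RR^p$ be a $C^r$ curve with $|H|\le1$, and let $0<\kappa\le1$. If $|\tau'|\le\eta$ at $r-1$ points of $H$ whose mutual distances are at least $\kappa$, then
$$[\tau]_H\le|H|^r\sup_H|\tau^{(r)}|+r!\,\kappa^{-r}\eta .$$
\end{Lemma}

\begin{proof}
Rescaling $H$ to length $1$ lowers the speed and spreads the points apart, so we may assume $|H|=1$. Call the points $t_0,\dots,t_{r-2}$. Fix a unit vector $v$ and put $\phi=\langle\tau',v\rangle$. For $0\le k\le r-2$, Rolle's theorem, in the form of the mean value theorem for divided differences, gives $\zeta\in H$ with
$$\frac{\phi^{(k)}(\zeta)}{k!}=\sum_{i=0}^k\frac{\phi(t_i)}{\prod_{j\le k,\,j\ne i}(t_i-t_j)} .$$
Thus $|\phi^{(k)}(\zeta)|\le(k+1)!\,\kappa^{-k}\eta$, and so
$$\sup|\phi^{(k)}|\le\sup|\phi^{(k+1)}|+(r-1)!\,\kappa^{-r}\eta .$$
Since $\sup|\phi^{(r-1)}|\le\sup|\tau^{(r)}|$, the lemma follows by applying this for $k=r-2,\dots,0$ and taking the supremum over $v$.
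\end{proof}

Let $\beta>0$ be less than half the injectivity radius of $M$. A \emph{$\beta$-graph with center $x$} is a curve
$$s\in[-\beta,\beta]\mapsto\exp_x(se+\psi(s)),$$
where $e\in T_xM$ is a unit vector and $\psi:[-\beta,\beta]\to e^\perp$ is $C^1$, with $\psi(0)=\psi'(0)=0$ and $\|\psi'\|\le1/3$. A curve $\tau:I\to M$ is \emph{$\beta$-long at $t$} if $\tau\circ\theta$ is a $\beta$-graph for some $C^1$ map $\theta:[-\beta,\beta]\to I$ with $\theta(0)=t$.

\begin{Lemma}\label{Lem:graph}
Given $\eta,A,\kappa>0$, there is $\beta>0$ such that every $C^2$ curve $\tau:[t-\kappa,t+\kappa]\to M$ with $|\tau'|\le A$, $|\tau''|\le A$ and $|\tau'(t)|\ge\eta$ is $\beta$-long at $t$.
\end{Lemma}

\begin{proof}
Put $u(s)=\exp_{\tau(t)}^{-1}\tau(t+s)$. As $M$ is compact, there are $\eta_1,A_1,\kappa_1>0$, depending only on $\eta,A,\kappa$ and $M$, such that $u$ is defined on $[-\kappa_1,\kappa_1]$ with $\|u'(0)\|\ge\eta_1$ and $\|u''\|\le A_1$. Reduce $\kappa_1$ so that $A_1\kappa_1\le\eta_1/4$, and let $e=u'(0)/\|u'(0)\|$. The component of $u'(s)$ along $e$ is at least $\frac34\|u'(0)\|$, and the orthogonal component has norm at most $\frac14\|u'(0)\|$. So $\langle u,e\rangle$ can be taken as a new parameter. In this parameter $u$ is a graph of slope at most $1/3$, over an interval that contains $[-\beta,\beta]$ for any $\beta\le\frac34\eta_1\kappa_1$.
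\end{proof}

\begin{Proposition}\label{Pro:cut}
Given an integer $n\ge2$ and $\varepsilon>0$, there is $\beta>0$ with the following property. If $\tau:I\to M$ is a $C^r$ curve with $[\tau]_I\le n^r\varepsilon/2$, then $I$ has a partition into at most $n^r$ intervals, each labelled good or bad, such that
\begin{enumerate}
\item $[\tau]_J\le\varepsilon$ for every piece $J$;
\item $\tau$ is $\beta$-long at every point of every good piece;
\item at most $(2r-2)n$ pieces are bad.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume $I=[0,1)$. Put $\kappa=n^{-r}$ and $\eta=\varepsilon\kappa^r/(2\cdot r!)$, and let $\beta$ be given by Lemma~\ref{Lem:graph} for $\eta$, $A=n^r\varepsilon$ and $\kappa$. Cut $I$ into $n$ equal intervals $H$. Each of them satisfies
\begin{equation}\label{e.top}
|H|^r\sup_H|\tau^{(r)}|\le\varepsilon/2 .
\end{equation}

If $[\tau]_H\le\varepsilon$, keep $H$ as a single bad piece.

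If $[\tau]_H>\varepsilon$, cut $H$ into $n^{r-1}$ pieces $J$ of length $\kappa$. Each has $[\tau]_J\le\varepsilon$ by \eqref{e.restrict}. Call $J$ \emph{slow} if $|\tau'|\le\eta$ somewhere in $J$. Suppose that $H$ contained $2r-3$ slow pieces. Taking every second one, we would find $r-1$ points with mutual distances at least $\kappa$ at which $|\tau'|\le\eta$. Lemma~\ref{Lem:Rolle} and \eqref{e.top} would then give $[\tau]_H\le\varepsilon$, a contradiction. So $H$ contains at most $2r-4$ slow pieces. Label as bad the slow pieces and the first and last pieces of $H$, and label the others as good. If $t$ lies in a good piece, then $|\tau'(t)|>\eta$ and $[t-\kappa,t+\kappa]\subset H$, so $\tau$ is $\beta$-long at $t$.

In both cases $H$ contributes at most $n^{r-1}$ pieces, of which at most $2r-2$ are bad.
\end{proof}

\section{Choice of constants and sets}\label{Sec:const}

Let $f$ and $\delta$ be as in Theorem~\ref{ThmE}.

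\paragraph{The integers $q$ and $n$.} For $q\ge1$, let $n_q$ be the least positive integer with $n_q^r\ge2(\Lambda(f^q)+1)$. Then $n_q\ge2$ and $\frac rq\log n_q\to R(f)$. Fix $q$ so large that $n=n_q$ satisfies
\begin{equation}\label{e.q}
\frac1q\log(2r)\le\frac\delta2,\qquad \frac rq\log n\le R(f)+\frac\delta2 .
\end{equation}
Put $g=f^q$.

\paragraph{The numbers $\varepsilon$ and $\beta$.} Take $\varepsilon$ from Lemma~\ref{Lem:chain} for $g$, so that
\begin{equation}\label{e.step}
[\gamma]_I\le\varepsilon\quad\Longrightarrow\quad[g\circ\gamma]_I\le n^r\varepsilon/2 .
\end{equation}
Take $\beta$ from Proposition~\ref{Pro:cut} for $n$ and $\varepsilon$. None of these constants depends on a measure.

\paragraph{The set $G$.} Now let $\mu$ be ergodic with one dominated Lyapunov exponent. Call a $C^1$ curve \emph{unstable} if it satisfies \eqref{e.unstable}. This property is preserved by $f$, by restriction, and by $C^1$ changes of parameter on compact intervals. Let $G$ be the set of centers of unstable $\beta$-graphs. It is $\mu$-measurable (Appendix~\ref{Sec:measurability}), and by its definition
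\begin{equation}\label{e.G}
\tau\text{ is unstable and $\beta$-long at }t\quad\Longrightarrow\quad\tau(t)\in G .
\end{equation}
An unstable curve through a regular point $x$ lies in $W^1(x)$, and its velocity at $x$ lies in $E^1(x)$ by the Oseledec theorem. Hence $\mu$-almost every point of $G$ belongs to $L^{u,1}(\beta)$. We put
$$N_m(x)=\#\{1\le k\le m:~g^k(x)\in G\}.$$

\section{Proof of Theorems~\ref{ThmA}--\ref{ThmE}}

Iterating Proposition~\ref{Pro:cut} gives the following statement, which is proved in Section~\ref{Sec:iterate}.

\begin{Theorem}\label{Thm:partition}
Let $\sigma:I\to M$ be an unstable $C^r$ curve with $[\sigma]_I\le\varepsilon$. For each $m\ge0$ there is a finite partition $\cQ_m$ of $I$ into intervals $J$, with weights $w_m(J)>0$, such that
\begin{enumerate}
\item $\sum_{J\in\cQ_m}w_m(J)\le1$;
\item $[g^k\circ\sigma]_J\le\varepsilon$ for all $J\in\cQ_m$ and $0\le k\le m$;
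\item $w_m(\cQ_m(t))\ge(2rn)^{-m}\,n^{-(r-1)N_m(\sigma(t))}$ for all $t\in I$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{ThmE}]
By Birkhoff's theorem for $g$, the limit of $N_m/m$ exists almost everywhere and has integral $\mu(G)$. So there is a Borel set $K$ with $\mu(K)>0$ on which this limit is at most $\mu(G)$. Choose a typical atom of $\xi$ whose conditional measure $\nu$ satisfies $\nu(K)>0$. The curve $W^1(x_0)$ containing this atom is a countable union of unstable $C^r$ arcs of size at most $\varepsilon$. One of them, $\sigma:I\to W^1(x_0)$, satisfies $\nu(K\cap\sigma(I))>0$.

Apply Theorem~\ref{Thm:partition} to $\sigma$. By items 1 and 2, the hypotheses of Proposition~\ref{Pro:weights} hold with $C=\varepsilon\max_{0\le j<q}\Lambda(f^j)$. Its conclusion therefore holds at some point of $K\cap\sigma(I)$. By item 3 and \eqref{e.q},
\begin{align*}
h^1_\mu(f)&\le\frac{\log(2rn)+(r-1)\mu(G)\log n}{q}\\
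&=\frac{\log(2r)}q+\frac{r\log n}{q}\cdot\frac{1+(r-1)\mu(G)}{r}
~\le~ R(f)\,\frac{1+(r-1)\mu(G)}{r}+\delta .
\end{align*}
Since $G\subset L^{u,1}(\beta)$ up to a null set, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmA}--\ref{ThmD}]
For finite $r$, Theorem~\ref{ThmE} with $\delta=\alpha/2$ gives Theorem~\ref{ThmC} with $c=\alpha/(2R(f)+2)$. For $r=\infty$, choose a finite $r\ge2$ with $R(f)/r\le\alpha/2$ and apply the finite case with $\alpha/2$.

On a surface, if $h_\mu(f)>0$, Ruelle's inequality \cite{Rue78} for $f$ and $f^{-1}$ gives $\lambda_1>0>\lambda_2$. So $\mu$ has one dominated Lyapunov exponent, $h^1_\mu(f)=h_\mu(f)$, and $L^{u,1}(\beta)=L^u(\beta)$. Applying Theorem~\ref{ThmC} to $f$ and to $f^{-1}$, and keeping the smaller constants, we get Theorems~\ref{ThmA} and~\ref{ThmB}.

In Theorem~\ref{ThmD}, decompose $\mu$ into ergodic components for $\varphi^1$. The entropy and the exponents of the component of $x$ are flow-invariant functions of $x$, hence constant almost everywhere. In particular almost every component has entropy $h_\mu(\varphi^1)>\alpha$. Such a component gives no mass to the singularities, so the flow direction has exponent $0$. By Ruelle's inequality the other two exponents have opposite signs. As on a surface, Theorem~\ref{ThmC} for $\varphi^1$ and $\varphi^{-1}$ gives the required bounds for almost every component, and we integrate them.
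\end{proof}

\section{The proof of Theorem~\ref{Thm:partition}}\label{Sec:iterate}

Start with $\cQ_0=\{I\}$ and $w_0(I)=1$. Suppose that $\cQ_{m-1}$ and $w_{m-1}$ have been constructed, and let $J\in\cQ_{m-1}$. By item 2 and \eqref{e.step}, $[g^m\circ\sigma]_J\le n^r\varepsilon/2$. Partition $J$ by applying Proposition~\ref{Pro:cut} to $g^m\circ\sigma|_J$. Let $\cQ_m$ consist of all the pieces $J'$ obtained from all the intervals $J$, and put
$$w_m(J')=\frac{w_{m-1}(J)}{2rn}\quad\text{if $J'$ is bad},\qquad
w_m(J')=\frac{w_{m-1}(J)}{2rn^r}\quad\text{if $J'$ is good}.$$

The pieces of $J$ have total weight at most $\big(\frac{2r-2}{2r}+\frac1{2r}\big)w_{m-1}(J)\le w_{m-1}(J)$, which gives item 1. Item 2 holds for $k=m$ by Proposition~\ref{Pro:cut}, and for $k<m$ by induction and \eqref{e.restrict}. Finally, each step divides the weight by $2rn$, and by a further factor $n^{r-1}$ only if the new piece is good. If $t$ lies in a good piece, then the unstable curve $g^m\circ\sigma$ is $\beta$-long at $t$, so $g^m(\sigma(t))\in G$ by \eqref{e.G}. This gives item 3. \qed

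\appendix

\section{Measurability}\label{Sec:measurability}

The $\beta$-graphs form a closed subset of the Polish space $C^1([-\beta,\beta],M)$. Condition \eqref{e.unstable} is Borel, because $\gamma\mapsto\sup|(f^{-k}\circ\gamma)'|$ is continuous for each $k$. So $G$ is the image of a Borel set under the continuous map $\gamma\mapsto\gamma(0)$. Such a set is analytic, and hence measurable for every Borel probability measure \cite[Theorem 21.10]{Kec95}.

\end{document}
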